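# Online regression in Sobolev ellipsoids with optimal risk, memory and time at unknown smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Simon showed that their Sieve-SGD estimator attains the minimax rate $n^{-2s/(2s+1)}$ over a Sobolev ellipsoid of known smoothness $s>1$, using $n^{1/(2s+1)}\log^3 n$ bits. We give one online algorithm that is not told $s$ and attains this rate for every $s>0$. Its cost also adapts: in expectation it uses $O(n^{1/(2s+1)})$ operations per update and $O(n^{1/(2s+1)}\log n)$ bits. Both costs are optimal, even among algorithms that know $s$. For memory we determine the exact sample–memory trade-off for every bounded orthonormal system. For time we prove a lower bound conjectured by Zhang and Simon, for an explicit basis and any estimator that reads the covariates through binary queries.

## 1. Setting and previous results

Let $(\psi_j)_{j\ge1}$ be a known orthonormal system in $L^2(\nu)$ with $|\psi_j|\le M$, where $M\ge1$. We observe i.i.d. pairs $(X_i,Y_i)$ with $Y_i=f(X_i)+\varepsilon_i$, and assume the following.

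* **(D)** The law $\rho$ of $X$ has a density $p=d\rho/d\nu$ with $0<\ell\le p\le u$.
* **(N)** $E[\varepsilon\mid X]=0$ and $E[\varepsilon^2\mid X]\le\sigma^2$.
* **(S)** $f\in\mathcal W(s,Q)=\{\sum_j\theta_j\psi_j:\sum_j j^{2s}\theta_j^2\le Q^2\}$ for some $s,Q>0$.

Put $\alpha=1/(2s+1)$, so that the minimax rate is $n^{\alpha-1}$. We write $\|\cdot\|$ for the $L^2(\rho)$ norm and $|\cdot|$ for the Euclidean norm. Unless stated otherwise, the constants $C,c>0$, and those in $\asymp$, depend only on $(s,Q,\sigma,\ell,u,M)$.

An *online algorithm* keeps a finite bit string $W_t=F_t(W_{t-1},X_t,Y_t,\omega)$ and reports $\hat f_t=G_t(W_t,\omega)$. Here $W_0$ is empty and $\omega$ is an independent random seed. The memory at time $t$ is $\operatorname{len}(W_t)$. The update time $T_t$ counts basis evaluations, coin flips and arithmetic operations, including rounding and square roots. The memory lower bound below allows arbitrary measurable maps $F_t,G_t$.

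**Known smoothness.** The main theorem of Zhang and Simon [1, Theorem 6.1] gives risk $O(n^{\alpha-1})$ for known $s>1$, under (D), (S) and a stronger form of (N). Their estimator uses $n^\alpha\log^2n$ basis functions and $n^\alpha\log^3n$ bits. They prove that order $n^\alpha$ bits are necessary. They conjecture that total time of order $n^{1+\alpha}$ is necessary.

Chen and Klusowski [2] reduce the number of basis functions to $O(n^\alpha)$, for every $s>0$ and under (N). Their tuning uses $s,\ell,u$, and they leave the theory of adaptation to $s$ open. Quan and Lin [3] treat Hölder classes. Their lower bound at the optimal rate is also of order $n^\alpha$ memory units.

**Unknown smoothness.** Zhang and Lei [4] prove consistency of a rule that selects among candidate estimators run in parallel. Such a scheme pays for its roughest candidate, however smooth $f$ is. There are also wavelet methods whose regret adapts to smoothness [5]. Early stopping aims to adapt the cost as well. But Blanchard, Hoffmann and Reiß [6] show, in a sequence model, that rules which only read the coefficients in order essentially cannot adapt. I know of no earlier online estimator whose risk, memory and time all adapt to $s$.

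**Working memory.** Logarithmic memory costs are known for the coin problem [7] and, by recent work of Wu, Wang and Deng [8], for Gaussian mean estimation over a Euclidean ball.

## 2. Results

**Theorem 1 (main theorem).** There is an online algorithm, depending only on $(\psi_j)$ and $M$, with the following property. For every law satisfying (D), (N), (S) and every $n\ge2$,
$$
E\|\hat f_n-f\|^2\le Cn^{-\frac{2s}{2s+1}},\qquad
E\max_{t\le n}T_t\le Cn^{\frac1{2s+1}},\qquad
E\max_{t\le n}\operatorname{len}(W_t)\le Cn^{\frac1{2s+1}}\log n .
$$

The algorithm knows none of $s,Q,\sigma,\ell,u,n$. It uses only fresh coin flips, and the analysis includes the rounding of every stored number.

In the next two theorems the noise is $N(0,\sigma^2)$ with $\sigma>0$, independent of $X$.

**Theorem 2 (memory).** Fix any $(\psi_j)$ as above and any $\rho$ satisfying (D). Let $R(n,B)$ be the minimax risk at time $n$ over $\mathcal W(s,Q)$, among online algorithms with $\sup_f\max_{t\le n}E_f\operatorname{len}(W_t)\le B$. These algorithms may know everything except $f$. For $n\ge2$ and $B\ge1$,
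$$
R(n,B)\asymp n^{-\frac{2s}{2s+1}}+B^{-2s}+\Big(\frac{\log n}{nB}\Big)^{\frac s{s+1}} .
$$
In particular, risk $O(n^{\alpha-1})$ requires $B=\Omega(n^\alpha\log n)$.

For the time bound, let $\nu=\rho$ be uniform on $\{\pm1\}^{\mathbb N}$, which may be identified with the Cantor set. The Walsh functions $\prod_{i\in I}x_i$, with $I$ finite, form a bounded, continuous, complete orthonormal basis. Enumerate them so that $\psi_{2j}(x)=x_j$.

A *query estimator* receives $Y_1,\dots,Y_n$ and a random seed for free. It then adaptively asks yes/no questions, each about a single $X_i$. Evaluating a basis function is one such question, and so is reading a digit of $X_i$. The estimator need not be online, and its memory is unlimited.

**Theorem 3 (time).** For this basis and every $A>0$ there are $c_A>0$ and $n_A$ with the following property. If $n\ge n_A$, every query estimator with worst-case risk at most $An^{\alpha-1}$ over $\mathcal W(s,Q)$ asks at least $c_An^{1+\alpha}$ questions in expectation, for some $f\in\mathcal W(s,Q)$.

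| | Needs $s$ | Time per update | Memory |
|---|---|---|---|
| Zhang–Simon [1], $s>1$ | yes | $n^\alpha\log^2n$ | $n^\alpha\log^3n$ bits |
| Chen–Klusowski [2], $s>0$ | yes | $n^\alpha$ | $n^\alpha$ real numbers |
| **Theorem 1**, $s>0$ | **no** | $n^\alpha$ | $n^\alpha\log n$ bits |
| Lower bounds in [1] | | conjectured | $n^\alpha$ bits |
| **Theorems 2 and 3** | | $n^\alpha$ on average | $n^\alpha\log n$ bits |

Zhang and Simon also suggest that the lower bound on the density is unnecessary. Without it, [2] obtains polynomial rates but not the optimal one. When $s$ is known, a restarted form of SGD attains the optimal rate.

**Proposition 4.** If the algorithm is given $s$, the conclusions of Theorem 1 hold with (D) weakened to $p\le u$.

**Scope.** The memory bound in Theorem 1 cannot hold almost surely. With Gaussian noise, the laws of the sample under different $f$ are mutually absolutely continuous. An almost sure bound at $f=0$ would therefore hold for every $f$, contradicting Theorem 2 for smaller $s$. Theorem 3 concerns a worst-case basis, and does not exclude faster algorithms for special bases. The constants in Theorem 1 are large and have not been optimized.

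**Notation.** Let $\mathcal V_J=\operatorname{span}(\psi_1,\dots,\psi_J)$ and $f_J=\sum_{j\le J}\theta_j\psi_j$. For $h=\sum_j a_j\psi_j$ put $|h|_1=\sum_j|a_j|$. Then
$$
\ell\sum_ja_j^2\le\|h\|^2\le u\sum_ja_j^2,\qquad \sup_x|h(x)|\le M|h|_1,\qquad \|f-f_J\|^2\le uQ^2J^{-2s}. \tag{1}
$$

## 3. Averaged SGD

The following is a version of the bound of Bach and Moulines [9]. Its proof combines arguments from [10] and [11].

**Lemma 5.** Assume (N). Let $\phi$ take values in the unit ball of $\mathbb R^q$, and put $\phi_t=\phi(X_t)$. Define
$$
w_0=0,\qquad w_t=w_{t-1}+\tfrac12\big(Y_t-\langle w_{t-1},\phi_t\rangle\big)\phi_t,\qquad \bar w=\frac1N\sum_{t=0}^{N-1}w_t .
$$
Then for every $w\in\mathbb R^q$,
$$
E\|\langle\bar w,\phi\rangle-f\|^2\le2\|\langle w,\phi\rangle-f\|^2+\frac{4|w|^2+2\sigma^2q}{N}.
$$

*Proof.* By linearity $w_t=y_t+v_t$, where $y_t$ and $v_t$ follow the same recursion with responses $f(X_t)$ and $\varepsilon_t$ respectively. Given all covariates, $y_t$ is fixed and $v_t$ has mean zero. So, with $\Sigma=E\phi_t\phi_t^\top$, the risk equals
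$$E\|\langle\bar y,\phi\rangle-f\|^2+E\,\bar v^\top\Sigma\bar v .$$

Put $a_t=\langle y_{t-1},\phi_t\rangle-f(X_t)$ and $b_t=\langle w,\phi_t\rangle-f(X_t)$. Then
$$
|y_t-w|^2-|y_{t-1}-w|^2\le-a_t(a_t-b_t)+\tfrac14a_t^2\le-\tfrac14a_t^2+\tfrac12b_t^2 .
$$
Summing, taking expectations and applying Jensen's inequality bounds the first part of the risk by $2\|\langle w,\phi\rangle-f\|^2+4|w|^2/N$.

For the second part, note that $E(I-\frac12\phi_t\phi_t^\top)^2\preceq I-\frac12\Sigma$. By induction,
$$
Ev_tv_t^\top\preceq\tfrac{\sigma^2}2(I-\tfrac12\Sigma)+\tfrac{\sigma^2}4\Sigma=\tfrac{\sigma^2}2I .
$$
The conditional mean of $v_{t+r}$ given the first $t$ observations is $(I-\frac12\Sigma)^rv_t$. Hence
$$
0\le Ev_t^\top\Sigma v_{t+r}\le\tfrac{\sigma^2}2\operatorname{tr}\big(\Sigma(I-\tfrac12\Sigma)^r\big).
$$
The sum of these bounds over $r\ge0$ is at most $\sigma^2q$. Therefore $E\bar v^\top\Sigma\bar v\le2\sigma^2q/N$. ∎

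**Finite precision.** Let $[z]$ denote $z$ rounded toward zero to a multiple of $N^{-4}$. The routine $\mathrm{SGD}(\phi)$ runs the recursion above and rounds every coordinate after every step. It returns the function $h$ obtained by rounding the $\psi$-coefficients of $\langle\bar w,\phi\rangle$.

In all our uses $N\ge2$, $q\le2N$, and the coordinates of $\phi$ lie in $\mathcal V_N$. The update is nonexpansive in $w_{t-1}$, so rounding changes each iterate by at most $N\sqrt q\,N^{-4}\le N^{-2}$. The final rounding changes the function by at most $MN^{-3}$ in supremum norm. Consequently, for all $w$,
$$
E\|h-f\|^2\le4\|\langle w,\phi\rangle-f\|^2+C\,\frac{|w|^2+q}N. \tag{2}
$$

Let $h^{(J)}$ be the output for $\phi=(\psi_1,\dots,\psi_J)/(M\sqrt J)$. Taking $w=M\sqrt J(\theta_1,\dots,\theta_J)$ gives
$$
E\|h^{(J)}-f\|^2\le C\big(J^{-2s}+J/N\big). \tag{3}
$$
Neither (2) nor (3) uses the lower bound on $p$.

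## 4. A probe of polylogarithmic cost

To adapt, we must decide whether the current residual has significant energy in its first $d$ coefficients. The difficulty is that $d$ may far exceed the dimension we can afford to store or evaluate.

If the energy is spread out, it suffices to examine a few coefficients for a long time. If it is concentrated, it suffices to examine many coefficients briefly, one after another. We try all intermediate scales, as in Levin's work-investment strategy [12]. Working with blocks of coefficients lets us do this without losing a logarithm in the detection threshold. Quadratic statistics of residual correlations have been used for model selection before, for example in [13].

Let $N=2^k$. Let $\lambda$ be the least power of two with $\lambda\ge8k$, and put $L=\lambda^5$. Call $d$ *admissible* if it is a power of two with $L\le d\le N/L$.

**Probe($d$).** The input is a stream of $N$ i.i.d. vectors in $\mathbb R^d$, with $d$ admissible. Split the coordinates into $D=d/L$ consecutive blocks of size $L$. For each $\tau\in\{1,2,4,\dots,D\}$ put
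$$
m_\tau=\frac N{2\tau\lambda^2},\qquad z_\tau=\frac{\tau L}N .
$$
Each $m_\tau$ is a positive integer. The levels $\tau$ run in parallel on the same stream.

1. Level $\tau$ performs $\tau\lambda$ consecutive *tests*. Each test draws an independent uniformly random block and performs $\lambda$ consecutive *trials* on it.
2. A trial computes the sample means of that block over two consecutive batches of size $m_\tau$. It votes yes if their inner product is at least $z_\tau$.
3. A test is *positive* if at least half of its trials vote yes.

The probe raises an *alarm* if the total number of positive tests, over all levels, is at least $\lambda/2$. Each level uses exactly $N$ vectors, reads $L$ coordinates of each, and stores $O(L)$ numbers.

**Lemma 6.** Suppose that the input has mean $g$, and that each block has covariance matrix at most $v\kappa I$, where $\kappa\ge1$. There is $k_0(v)$ such that, for $k\ge k_0(v)$:

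(a) if $|g|^2\ge4\kappa d/N$, then $P(\text{no alarm})\le2/N$;

(b) if $\kappa=1$ and $|g|^2\le d/(64N)$, then $P(\text{alarm})\le2/N$.

*Proof.* Let $g_b$ be the mean of block $b$, and put $a_b=N|g_b|^2/L$. The average of $a_b$ over the blocks is $\bar a=N|g|^2/d$. Call a test of block $b$ at level $\tau$ *heavy* if $a_b\ge2\kappa\tau$. When $\kappa=1$, call it *light* if $a_b\le\tau/2$.

*Individual tests.* Condition on the chosen block, and let $\Gamma$ be its covariance matrix. The inner product $U$ in a trial has mean $|g_b|^2$ and variance
$$
\frac{2g_b^\top\Gamma g_b}{m_\tau}+\frac{\operatorname{tr}\Gamma^2}{m_\tau^2}\le\frac{2v\kappa|g_b|^2}{m_\tau}+\frac{Lv^2\kappa^2}{m_\tau^2}.
$$
A no vote in a heavy test, or a yes vote in a light test, requires
$$|U-EU|\ge\tfrac12\max(|g_b|^2,\kappa z_\tau).$$
Since $m_\tau z_\tau=\lambda^3/2$, Chebyshev's inequality bounds the probability of this by $16v/\lambda^3+16v^2/\lambda$. This is at most $1/16$ for $k\ge k_0(v)$.

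Given the block, the trials are independent. So at least half of them err with probability at most $2^\lambda16^{-\lambda/2}\le N^{-8}$. There are at most $2D\lambda\le N$ tests. Hence, outside an event of probability $1/N$, all heavy tests are positive and no light test is positive.

*(a)* The number of heavy tests is a sum of independent Bernoulli variables. With $x_b=a_b/(2\kappa)$, its mean is
$$
\mu=\frac\lambda D\sum_b\sum_{\tau}\tau\,\mathbf 1\{\tau\le x_b\}.
$$
If some $x_b\ge D$, then $\mu\ge\lambda$. Otherwise each inner sum is at least $x_b-1$, so $\mu\ge\lambda(\bar a/(2\kappa)-1)\ge\lambda$. By Chernoff's bound, there are fewer than $\lambda/2$ heavy tests with probability at most $e^{-\lambda/8}\le1/N$.

*(b)* The number of tests that are not light is also a sum of independent Bernoulli variables. Its mean is
$$
\frac\lambda D\sum_b\sum_\tau\tau\,\mathbf 1\{\tau<2a_b\}\le4\lambda\bar a\le\frac\lambda{16}.
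$$
By Chernoff's bound, it reaches $\lambda/2$ with probability at most $(e/8)^{\lambda/2}\le1/N$. ∎

## 5. The adaptive algorithm and proof of Theorem 1

Start with $J_0=1$ and $h_0=0$. Epoch $k=1,2,\dots$ has three phases, each using $N=2^k$ fresh observations. Throughout epoch $k$, the reported estimate is $h_{k-1}\in\mathcal V_{J_{k-1}}$.

1. **Probe.** For every admissible $d$ in parallel, run Probe($d$) on the vectors with coordinates
$$\xi_j=\big[(Y-h_{k-1}(X))\psi_j(X)\big],\qquad j\le d.$$
Compute only the coordinates that are read. Let $J_k$ be the maximum of $J_{k-1}$ and all $d$ that raise an alarm.
2. **Fit.** Compute $h^{(J)}$ in parallel for all powers of two $J\le J_k$.
3. **Combine.** Let the *candidates* $c_1,\dots,c_K$ be these fits together with $h_{k-1}$. Note that $K\le k+2$. Let $h_k\in\mathcal V_{J_k}$ be the output of $\mathrm{SGD}(\phi)$ for
$$
\phi=\Big(\frac{c_i}{M\sqrt K\,(1+|c_i|_1)}\Big)_{i\le K}.
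$$

We will show that, with high probability, either $J_k$ is large enough or $h_{k-1}$ is already accurate. This bounds the risk. We then show that alarms occur essentially only at dimensions $O(N\|h_{k-1}-f\|^2)$, so the risk bound also controls the cost.

Taking $w=0$ in (2) gives, for every $k\ge1$,
$$
E\big[\|h_k-f\|^2\mid\text{history before phase 3}\big]\le C. \tag{4}
$$
Also $J_k\le2^k$. Thus in Steps 1–4 we may assume that $k$ exceeds a constant.

**Step 1: what the probes measure.** Condition on the history before epoch $k$, and put
$$
\Delta=f-h_{k-1},\qquad\kappa=\max(1,L\|\Delta\|^2),\qquad\gamma_j=\int\Delta\psi_j\,d\rho,\qquad\mathcal E_d=\sum_{j\le d}\gamma_j^2 .
$$
Bessel's inequality for $\Delta p$ in $L^2(\nu)$ gives
$$\mathcal E_d\le u\|\Delta\|^2. \tag{5}$$

If $h_{k-1}\in\mathcal V_d$, then $\Delta=\sum_{j\le d}\delta_j\psi_j+(f-f_d)$ with $\sum_j\delta_j^2\le\|\Delta\|^2/\ell$. Taking the $L^2(\rho)$ inner product with $\Delta$ gives $\|\Delta\|\le\sqrt{\mathcal E_d/\ell}+\|f-f_d\|$. Hence
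$$
h_{k-1}\in\mathcal V_d\quad\Longrightarrow\quad\|\Delta\|^2\le2\mathcal E_d/\ell+2uQ^2d^{-2s}. \tag{6}
$$

For a unit vector $y$ supported on one block,
$$
E\Big[(\varepsilon+\Delta(X))^2\Big(\sum_jy_j\psi_j(X)\Big)^2\Big]\le\sigma^2u+LM^2\|\Delta\|^2 .
$$
Allowing for rounding, Lemma 6 therefore applies with $v=2\sigma^2u+2M^2+2$. The mean $g$ of the rounded vector satisfies $|g_j-\gamma_j|\le N^{-4}$, so
$$\tfrac12\mathcal E_d-dN^{-8}\le|g|^2\le2\mathcal E_d+2dN^{-8}.$$
With (5), this gives two facts for each admissible $d$.

* **(P1)** If $\mathcal E_d\ge10\kappa d/N$, then Probe($d$) raises no alarm with probability at most $2/N$.
* **(P2)** If $\|\Delta\|^2\le1/L$ and $d\ge256uN\|\Delta\|^2$, then Probe($d$) raises an alarm with probability at most $2/N$.

**Step 2: combining loses only a constant factor.** Let $d_*$ be the least power of two with $d_*\ge N^\alpha$. Then $d_*^{-2s}\le d_*/N$. Since $0<\alpha<1$ and $L=O(k^5)$, the number $d_*$ is admissible for large $k$.

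Suppose that a candidate $c_i$ lies in $\mathcal V_{d_*}$. By Cauchy–Schwarz and (1),
$$
|c_i|_1^2\le2Q^2\sum_{j\le d_*}j^{-2s}+\frac{2d_*}\ell\|c_i-f\|^2 .
$$
The sum is at most $2d_*^{1-\min(2s,1/2)}$. Since $K\le k+2$, we obtain
$$
\frac{K(1+|c_i|_1)^2}N\le C\Big(\frac{d_*}N+\|c_i-f\|^2\Big).
$$
Apply (2) with $w$ equal to $M\sqrt K(1+|c_i|_1)$ times the $i$th coordinate vector. This yields
$$
E\big[\|h_k-f\|^2\mid\text{history before phase 3}\big]\le C\big(\|c_i-f\|^2+d_*/N\big). \tag{7}
$$

**Step 3: risk.** At the end of phase 1, exactly one of three cases holds.

*Case 1: $J_k\ge d_*$.* Then $h^{(d_*)}$ is a candidate, and it is fitted on fresh data. By (3) and (7), the conditional risk of $h_k$ is at most $Cd_*/N$.

*Case 2: $J_k<d_*$ and $\mathcal E_{d_*}<10\kappa d_*/N$.* Then $h_{k-1}\in\mathcal V_{d_*}$, and (6) gives
$$
\|\Delta\|^2\le\frac{20}\ell\big(1+L\|\Delta\|^2\big)\frac{d_*}N+2uQ^2\frac{d_*}N .
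$$
For large $k$ we have $20Ld_*/(\ell N)\le\frac12$, so $\|\Delta\|^2\le Cd_*/N$. Applying (7) to the candidate $h_{k-1}$ again gives conditional risk at most $Cd_*/N$.

*Case 3: $J_k<d_*$ and $\mathcal E_{d_*}\ge10\kappa d_*/N$.* By (P1) this case has probability at most $2/N$. By (4) it contributes at most $C/N$ to the risk.

Thus, for all $k\ge0$,
$$
E\|h_k-f\|^2\le C2^{k(\alpha-1)}. \tag{8}
$$

**Step 4: dimension.** Condition again on the history before epoch $k$. If $\|\Delta\|^2>1/L$, every admissible $d$ satisfies $d\le N/L\le N\|\Delta\|^2$. Otherwise, by (P2), alarms at dimensions $d\ge256uN\|\Delta\|^2$ contribute at most $\sum_d2d/N\le4$ to the conditional mean of $J_k$. In both cases this conditional mean is at most
$$J_{k-1}+(1+256u)N\|\Delta\|^2+4.$$
By (8), $EJ_k\le EJ_{k-1}+C2^{k\alpha}$. Summing gives
$$EJ_k\le C2^{k\alpha}. \tag{9}$$

**Step 5: time and bits.** Phase 1 evaluates $h_{k-1}$ once per observation and serves $O(k^2)$ pairs $(d,\tau)$, each at cost $O(L)=O(k^5)$. The dimensions of the candidates sum to at most $3J_k$. Hence every update in epoch $k$, including those that end a phase, takes $O(J_k+k^7)$ operations. The algorithm stores $O(J_k+k^7)$ numbers. Since $J_k$ is nondecreasing, these bounds also cover all earlier epochs.

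Let $Y^*$ be the largest $|Y_i|$ up to the end of epoch $k$. There are at most $6N$ such observations, so $EY^*\le CN$. The rounded SGD iterates satisfy $|w_t|\le|w_{t-1}|+|Y_t|/2$. Each SGD output $h$ satisfies $|h|_1\le|\bar w|\le NY^*$.

It follows that every stored iterate, coefficient, running sum and counter is a multiple of $N^{-4}$ of size at most $CN^2(1+Y^*)$. Such a number has a self-delimiting code of length at most
$$
C\big(k+\log(1+Y^*)\big)\le C'\big(k+Y^*/N^2\big).
$$
Using $J_k+k^7\le CN$ and (9), the expected peak memory is at most
$$
Ck\,E(J_k+k^7)+C\,EY^*/N\le Ck2^{k\alpha}.
$$

If time $n$ lies in epoch $k$, then $n/6\le2^k\le3n$. Together with (8) and (9), this proves Theorem 1. ∎

**Proof of Proposition 4.** In epoch $k$, compute only $h_k=h^{(J)}$ with $J=\lceil N^\alpha\rceil$. The risk bound is (3), and the cost bounds follow as in Step 5. Neither uses $\ell$. ∎

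## 6. Memory: proof of Theorem 2

Rescale so that $\sigma=1$. Entropy $H$ and mutual information $I$ are measured in nats.

### 6.1 Standard tools

The weights $\frac12\,4^{-\operatorname{len}(w)}$ sum to one over all finite bit strings. So every random bit string $W$ satisfies
$$H(W)\le1+2E\operatorname{len}(W). \tag{10}$$

Let $\zeta$ be a standard Gaussian vector or a uniform sign vector, independent of a $\sigma$-field $\mathcal G$. For any random element $W$,
$$
E\big|E[\zeta\mid W,\mathcal G]\big|^2\le2I(\zeta;W\mid\mathcal G). \tag{11}
$$
Indeed, $\log Ee^{\langle y,\zeta\rangle}\le|y|^2/2$. By the variational formula for relative entropy, a law with mean $y$ therefore has divergence at least $|y|^2/2$ from the law of $\zeta$. Apply this to the conditional law of $\zeta$ and average.

For $d\ge1$ put $b=Qd^{-s-1/2}$ and $\Psi=(\psi_1,\dots,\psi_d)$. The functions $f=\langle\theta,\Psi\rangle$ with $\theta\in[-b,b]^d$ belong to $\mathcal W(s,Q)$. In this submodel, the score of observation $i$ is $Z_i=\varepsilon_i\Psi(X_i)$. We use the van Trees inequality, as in [8] and [14].

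**Lemma 7.** Let $\mathcal T$ be a function of the data and the seed, and put
$$V=\sup_{\theta\in[-b,b]^d}E_\theta\Big|E_\theta\Big[\sum_{i\le n}Z_i\Bigm|\mathcal T\Big]\Big|^2 .$$
Every estimator based on $\mathcal T$ has worst-case risk at least
$$\frac{\ell d^2}{V+\pi^2Q^{-2}d^{2s+2}}.$$

*Proof.* Let $\hat\theta_j$ be $\int\hat f\psi_j\,d\nu$ clipped to $[-b,b]$. Then $\|\hat f-f\|^2\ge\ell|\hat\theta-\theta|^2$. Give $\theta$ the prior density $\varpi(\theta)=\prod_jb^{-1}\cos^2(\pi\theta_j/(2b))$, for which $E|\nabla\log\varpi|^2=\pi^2d/b^2$. Integration by parts in $\theta$ gives
$$
d=E\Big\langle\hat\theta-\theta,\ \sum_iZ_i+\nabla\log\varpi(\theta)\Big\rangle .
$$
Replace $\sum_iZ_i$ by its conditional mean given $(\theta,\mathcal T)$. That vector has mean zero given $\theta$, so it is orthogonal to $\nabla\log\varpi(\theta)$. Cauchy–Schwarz finishes the proof. ∎

### 6.2 Fisher information retained by a streaming state

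Fix $\theta$ and an online algorithm. Put
$$
S_t=E\Big[\sum_{i\le t}Z_i\Bigm|W_t,\omega\Big],\qquad V_t=E|S_t|^2\le tud .
$$
For the Gaussian location model with $2^B$ states, Wu, Wang and Deng [8] bound the analogous quantity by $Cn(B+d)/\log(n+2)$, using Gaussian smoothing. We need a version for random-design regression and expected memory. We prove it by a different argument, which divides the past into dyadic blocks.

**Lemma 8.** Suppose that $n\ge2$, $B\ge1$ and $E\operatorname{len}(W_t)\le B$ for all $t\le n$. For every integer $q\ge1$,
$$
V_n\le C\Big(\frac{nB}q+2^qd^2\log(nd)\Big).
$$

*Proof.* Let $r<t$. The pair $(W_t,\omega)$ is a function of $(W_r,\omega)$ and of later observations, which are independent of the past. Hence $E\langle S_t,\sum_{i\le r}Z_i\rangle=E\langle S_t,S_r\rangle$. It follows that
$$
2E\Big\langle S_t,\sum_{r<i\le t}Z_i\Big\rangle=V_t-V_r+E|S_t-S_r|^2. \tag{12}
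$$

Put $a=V_n/(2n)$, and choose $t\in\{0,\dots,n\}$ to maximize $V_t-at$. Then
$$V_t\ge V_n/2,\qquad V_t-V_r\ge a(t-r)\quad\text{for all }r\le t.$$
Let $m_0=\lceil M^2d\log(nd)/u\rceil$, let $m_j=2^jm_0$ for $j\ge0$, and let $m_{-1}=0$. If $t<m_q$, then $V_n\le2udm_q$ and we are done. So assume $t\ge m_q$. In particular $q\le n$.

For $0\le j<q$ define
$$
I_j=(t-m_j,\,t-m_{j-1}],\qquad U_j=\sum_{i\in I_j}Z_i,\qquad A_j=E\langle S_t,U_0+\dots+U_j\rangle,
$$
and put $A_{-1}=0$. By (12),
$$
2A_j\ge am_j+E|S_t-S_{t-m_j}|^2. \tag{13}
$$

For $-1\le j<q$, let $\mathcal G_j$ be generated by $\omega$, all the covariates, and $(\varepsilon_i)_{i\le t-m_j}$. For $j\ge0$ put
$$
\hat U_j=E[U_j\mid W_t,\mathcal G_j],\qquad
\iota_j=I(\varepsilon_{I_j};W_t\mid\mathcal G_j)=H(W_t\mid\mathcal G_j)-H(W_t\mid\mathcal G_{j-1}).
$$
The sum of the $\iota_j$ telescopes, so $\sum_j\iota_j\le H(W_t)\le3B$ by (10).

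We use the matrix Chernoff bound [15, Theorem 1.1]. Let $G$ be a sum of independent positive semidefinite $d\times d$ matrices, each of norm at most $R$, with $\lambda_{\max}(EG)\le\mu$. Then
$$P(\lambda_{\max}(G)\ge x)\le d(e\mu/x)^{x/R}\qquad\text{for }x\ge\mu .$$
Apply this to $G=\sum_{i\in I_j}\Psi(X_i)\Psi(X_i)^\top$ with $R=dM^2$ and $\mu=um_j$. It shows that $\lambda_{\max}(G)\le8um_j$ outside a $\mathcal G_j$-measurable event of probability at most $1/(nd)$.

Outside that event, $|\hat U_j|^2\le8um_j|E[\varepsilon_{I_j}\mid W_t,\mathcal G_j]|^2$. The event itself contributes at most $m_jdM^2/(nd)$ to $E|\hat U_j|^2$, by Jensen's inequality. Thus (11) gives
$$
E|\hat U_j|^2\le m_j\beta_j,\qquad\text{where }\beta_j=16u\iota_j+M^2/n,\qquad\sum_{j<q}\beta_j\le CB .
$$

The vector $U_j$ is centered and independent of $S_{t-m_j}$. Also $S_t-S_{t-m_j}$ is measurable with respect to $(W_t,\mathcal G_j)$. Using (13),
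$$
A_j-A_{j-1}=E\langle S_t-S_{t-m_j},\hat U_j\rangle\le\sqrt{2A_j\,m_j\beta_j}.
$$
This implies $\sqrt{A_j}\le\sqrt{A_{j-1}}+\sqrt{2m_j\beta_j}$. Iterating, and using $A_j\ge am_j/2$, we get
$$
\sqrt a\le2\sum_{i\le j}2^{(i-j)/2}\sqrt{\beta_i}\qquad(0\le j<q).
$$
Summing over $j$ gives $q\sqrt a\le7\sum_i\sqrt{\beta_i}\le C\sqrt{qB}$. Hence $V_n=2na\le CnB/q$. ∎

### 6.3 The lower bound

We prove the three terms separately, taking $\mathcal T=(W_n,\omega)$.

*First term.* Apply Lemma 7 with $V\le nud$ and $d=\lceil n^\alpha\rceil$.

*Second term.* Take $d=\lceil12B\rceil$ and $\theta=b\zeta$, where $\zeta$ is a uniform sign vector. By (10) and (11), $E|E[\zeta\mid W_n,\omega]|^2\le6B$. The Bayes risk is therefore at least $\ell b^2(d-6B)\ge cB^{-2s}$.

*Third term.* Take
$$d=\big\lceil(nB/\log n)^{1/(2s+2)}\big\rceil,\qquad q=\lceil s\log_2(2d)\rceil .$$
Since $nB/\log n\ge\sqrt n$, we have $\log n\le C\log(2d)$. Therefore $q\ge c\log n$ and $2^q\log(nd)\le Cd^{2s}$. Lemma 8 gives $V\le Cd^{2s+2}$. By Lemma 7, the risk is at least $cd^{-2s}\asymp(\log n/(nB))^{s/(s+1)}$.

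### 6.4 The upper bound

We estimate the coefficients in groups and reuse the workspace, as in [8]. Put
$$
d_0=\min\big\{n^\alpha,\ B,\ (nB/\log n)^{1/(2s+2)}\big\},\qquad d=\lfloor\eta d_0\rfloor,
$$
where $\eta\in(0,1]$ is a small constant. We must attain risk $Cd_0^{-2s}$. If $d=0$, the zero estimator does so.

Otherwise let $m=\lceil d^{2s+1}\rceil\le n$. Split $\{1,\dots,d\}$ into at most $\lfloor n/m\rfloor$ groups, each of size at most $1+2dm/n$. Process the groups in turn, using $m$ observations for each.

For each $j$ in the current group, add up the values $Y\psi_j(X)/p(X)$, each rounded to a multiple of $1/m$. Before rounding, these values have mean $\theta_j$ and second moment at most $C$. When the group is finished, keep only the integer $z_j$ nearest to $\sqrt m$ times the average. Then $E(z_j/\sqrt m-\theta_j)^2\le C/m$. So $\sum_{j\le d}z_j\psi_j/\sqrt m$ has risk at most
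$$C(d/m+d^{-2s})\le Cd_0^{-2s}.$$

At any time, the running sums occupy an expected number of bits at most
$$
C(1+2dm/n)\log(2m)\le Cd+Cd^{2s+2}\frac{\log n}n\le C\eta B .
$$
The integer $z_j$ has a self-delimiting code of length at most
$$
C\big(1+\log(1+z_j^2)\big)\le C\big(1+2s\log(d/j)+(j/d)^{2s}z_j^2\big).
$$
We have $Ez_j^2\le2m\theta_j^2+C$ and $\sum_{j\le d}\log(d/j)\le d$. So these codes have expected total length at most $C(d+md^{-2s}Q^2)\le C\eta B$. The constants in both memory bounds do not depend on $\eta$, so the expected memory is at most $B$ when $\eta$ is small. This proves Theorem 2. ∎

## 7. Time: proof of Theorem 3

Again take $\sigma=1$. Let $T$ be the supremum over $f$ of the expected number of questions. We may assume that $T$ is finite.

We apply Lemma 7 to the subsystem $(\psi_{2j})_{j\ge1}$, with $Q$ replaced by $2^{-s}Q$. The resulting submodel lies in $\mathcal W(s,Q)$. In it, $\Psi_i=\Psi(X_i)$ is uniform on $\{\pm1\}^d$, and $|\theta|^2\le Q^2d^{-2s}$. Let $\mathcal T$ consist of the seed, all the responses, and the string of answers.

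Fix $\theta$. Given the seed and the responses, the $X_i$ are independent. Each question concerns a single $X_i$, so the covariates that produce a given answer string form a product set. Hence the $X_i$, and therefore the $Z_i$, are conditionally independent given $\mathcal T$. For $i\ne j$ it follows that
$$E\big\langle E[Z_i\mid\mathcal T],E[Z_j\mid\mathcal T]\big\rangle=E\langle Z_i,Z_j\rangle=0 .$$

Put $\mu_i=E[\Psi_i\mid\mathcal T]$. Since $Z_i=Y_i\Psi_i-f(X_i)\Psi_i$,
$$
E\Big|E\Big[\sum_iZ_i\Bigm|\mathcal T\Big]\Big|^2\le2\sum_iE\big[Y_i^2|\mu_i|^2\big]+2nd|\theta|^2. \tag{14}
$$

Comparing $N(f(X_i),1)$ with $N(0,1)$ gives $I(\Psi_i;Y_i)\le|\theta|^2/2$. By (10), the answer string has entropy at most $1+2T$. Applying (11) to $(\Psi_1,\dots,\Psi_n)$ therefore gives
$$
\sum_iE|\mu_i|^2\le n|\theta|^2+2+4T\le C(n+T).
$$
Also $|\mu_i|\le\sqrt d$, and $EY_i^4\le C$ because $Ef(X_i)^4\le3|\theta|^4$. By Cauchy–Schwarz,
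$$
\sum_iE\big[Y_i^2|\mu_i|^2\big]\le\sqrt d\,\Big(\sum_iEY_i^4\Big)^{1/2}\Big(\sum_iE|\mu_i|^2\Big)^{1/2}.
$$
Substituting in (14) yields
$$
V\le C\sqrt{nd(n+T)}+Cnd^{1-2s}. \tag{15}
$$

From here on, constants may depend on $A$. Take $d=\lfloor\eta n^\alpha\rfloor$, with $\eta>0$ small. By Lemma 7 and the assumed risk bound, for large $n$,
$$
V\ge\frac{d^2n^{1-\alpha}}A-Cd^{2s+2}\ge\frac{d^2n^{1-\alpha}}{2A}\ge c\,nd .
$$
The last term of (15) is $o(nd)$, so $n+T\ge c'nd$. Since $d\to\infty$, we conclude that $T\ge c''n^{1+\alpha}$ for large $n$. ∎
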